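\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand\ip[1]{\langle#1\rangle}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\T{\mathbb{T}}
\newcommand\C{\mathbb{C}}
\newcommand\E{\mathbb{E}}
\newcommand\cR{\mathcal{R}}
\newcommand\cV{\mathcal{V}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Rearrangements of Kaczmarz series]{A Riemann rearrangement theorem for effective stationary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a singular probability measure $\mu$ on the circle, the Kaczmarz algorithm expands each $f\in L^2(\mu)$ in a Fourier series. Berner, Herr, and Jorgensen proved that if $\mu$ has infinite support, then some such series converges only conditionally in norm. Under the same hypothesis, we show that the Kaczmarz series of a generic function in the disc algebra can be rearranged to converge $\mu$-almost everywhere to any prescribed measurable function. For discrete measures, among others, every element of $L^2(\mu)$ is also attained in norm. Almost everywhere divergent rearrangements occur even for functions with absolutely convergent Taylor series. Finally, we show that continuity cannot be replaced in these results by any fixed modulus of continuity.
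\end{abstract}

\maketitle

\section{Introduction}

Suppose that a vector is to be rebuilt from a series whose terms may arrive in any order. For a frame expansion the order is irrelevant. The Kaczmarz algorithm also produces expansions, and their coefficients come from a Parseval frame, but the terms are generated one after another and their order can matter. For a numerical series, Riemann's theorem says how much it can matter: a convergent real series either converges absolutely or can be rearranged to have any sum. It is natural to ask whether Kaczmarz expansions obey an equally sharp dichotomy. We show that in the stationary case they do.

Kwapie\'n and Mycielski \cite{KM} proved that the algorithm recovers every vector from a complete stationary sequence of unit vectors exactly when the spectral measure $\mu$ is Lebesgue measure or is singular. The first case is that of an orthonormal basis. In the second, Herr and Weber \cite{HW} obtained a Fourier expansion of every $f\in L^2(\mu)$. It is the Taylor series of a function in a model space, whose boundary behavior had been studied by Clark \cite{Clark} and Poltoratski \cite{Pol}. Limani \cite{Lim} showed that a model space need not contain a nonzero function with coefficients in $\ell^p$, for a given $p<2$. The work closest to ours is that of Berner, Herr, and Jorgensen \cite{BHJ}. Their main theorem states that, for singular $\mu$, all the expansions converge unconditionally in $L^2(\mu)$ if and only if $\mu$ has finite support, in which case they converge absolutely. Their proof uses the uniform boundedness principle in $L^2(\mu)$. It does not show that a rearrangement can change the sum or destroy pointwise convergence, nor that the exceptional function can be bounded.

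Series that are universal with respect to rearrangements have a long history. For example, Pogosyan \cite{Pog} constructed one in every complete bounded orthonormal system. There the coefficients are chosen freely and cannot be square summable, whereas ours are square summable and are dictated by the algorithm. We borrow three ideas from this literature. The passage from multipliers to permutations follows Garsia \cite{Gar}, Nikishin \cite{Nik}, and Pecherskii \cite{Pec}. Reaching a prescribed function by increments of mean zero is the idea of Gundy's martingale representation theorem \cite{Gun}. The use of Baire category to produce universal series is as in Kahane and Nestoridis \cite{KN}.

Our aim is to determine how badly unconditional convergence fails, and for which functions. Let $\mu$ be any singular probability measure with infinite support. Our main result, Theorem \ref{main}, is that for a generic $f$ in the disc algebra, \emph{every measurable function is the $\mu$-almost everywhere sum of a rearrangement of the Kaczmarz series of $f$}. Theorem \ref{wiener} gives an almost everywhere divergent rearrangement even for a generic $f$ with absolutely convergent Taylor series. No quantitative regularity can be added: by Theorem \ref{sharp}, every compact family of continuous functions has unconditionally convergent Kaczmarz series for some singular continuous $\mu$. For convergence in norm our answer is partial. Theorem \ref{normthm} shows that every element of $L^2(\mu)$ is attained unless the adjoint expansion studied in \cite{BHJ} converges for some nonzero function carried by the continuous part of $\mu$.

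After the preliminaries of Section 2, we show in Section 3 that singularity lets a small perturbation of $f$ produce large random fluctuations on a prescribed set. In Section 4 we steer these fluctuations and prove the main theorem. Section 5 concerns convergence in norm, and Section 6 concerns the regularity of $f$.

\section{Preliminaries}

We identify $\T=\mathbb R/\mathbb Z$ with $[0,1)$ and with the unit circle, and we write $e_n(x)=e^{2\pi inx}$. Throughout, $\mu$ is a singular Borel probability measure on $\T$ with continuous part $\mu_c$. The norm of $L^2(\mu)$ is $\norm\cdot_\mu$, while $\norm\cdot_p$ refers to Lebesgue measure. A \textbf{polynomial} is a trigonometric polynomial, and it is \textbf{analytic} if it has no negative frequencies. The \textbf{disc algebra} $A$ is the closure of the analytic polynomials in $C(\T)$. A property is \textbf{generic} if it holds on a dense $G_\delta$ set. The letter $C$ denotes constants that may change from line to line.

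\subsection{Kaczmarz series and model spaces}

\begin{defn}
Define $g_0=e_0$ and $g_n=e_n-\sum_{k<n}\ip{e_n,e_k}g_k$ in $L^2(\mu)$, and put $c_n(f)=\ip{f,g_n}$. The \textbf{Kaczmarz series} of $f\in L^2(\mu)$ is $\sum_{n\ge0}c_n(f)e_n$. For $|z|<1$, define $b$ and the \textbf{normalized Cauchy transform} $V$ by
\begin{equation}\label{defb}
\frac1{1-b(z)}=\int\frac{d\mu}{1-ze_{-1}},\qquad Vf(z)=(1-b(z))\int\frac{f\,d\mu}{1-ze_{-1}}.
\end{equation}
\end{defn}

\begin{thm*}[\cite{Clark,Pol,KM,HW}]
The Kaczmarz series of $f$ converges to $f$ in $L^2(\mu)$. The function $b$ is inner, $V$ is a unitary map from $L^2(\mu)$ onto $\mathcal H(b)=H^2\ominus bH^2$, and $Vf(z)=\sum c_n(f)z^n$.
\end{thm*}

The space $\mathcal H(b)$ contains the kernels $k_w^b(z)=(1-\overline{b(w)}b(z))/(1-\bar wz)$. If $\mu$ has infinite support, then $b$ is not a finite Blaschke product, so it has infinitely many zeros or a singular factor. In either case there are points with
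\begin{equation}\label{small}
|w_m|\to1,\qquad b(w_m)\to0.
\end{equation}
See \cite{GMR} for these facts.

The Rudin--Carleson theorem \cite{Rud} says that a continuous function on a compact set of Lebesgue measure zero extends to an element of $A$ with the same norm. Together with Lusin's theorem and Fej\'er's theorem, it gives the following.

\begin{lem}\label{RC}
Every $v\in L^\infty(\mu)$ is the limit in $L^2(\mu)$ of analytic polynomials $p$ with $\norm p_\infty\le\norm v_{L^\infty(\mu)}$.
\end{lem}

\subsection{Multipliers and rearrangements}

\begin{defn}
A \textbf{multiplier} is a \emph{real} sequence $a=\{a_n\}_{n\ge0}\in\ell^2$. We write $M_af=\sum a_nc_n(f)e_n$. This is a continuous function on $\T$, and
\begin{equation}\label{CS}
\norm{M_af}_\infty\le\sum|a_nc_n(f)|\le\norm a_{\ell^2}\norm f_\mu .
\end{equation}
\end{defn}

We pass from multipliers to rearrangements by the standard device of random rounding and the following inequality.

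\begin{thm*}[Garsia \cite{Gar}]
If $w_1,\dots,w_m\in\C$ have sum zero and $\pi$ is a uniformly random permutation, then $\E\max_l|w_{\pi(1)}+\dots+w_{\pi(l)}|^2\le C\sum|w_i|^2$, where $C$ is absolute.
\end{thm*}

\begin{prop}\label{rearr}
Let $f\in L^2(\mu)$, and let $\cV_1,\cV_2,\dots$ be sets of functions. Suppose that for all $k$ and all $t>0$ there is a multiplier with $\norm a_\infty\le t$ and $f+M_af\in\cV_k$. Then there are $u_k\in\cV_k$, integers $l_1<l_2<\cdots$, and a rearrangement of the Kaczmarz series of $f$ whose partial sums $\Sigma_l$ satisfy
\[
|\Sigma_l-(1-\theta)u_k-\theta u_{k+1}|\le D_k,\qquad \theta=\frac{l-l_k}{l_{k+1}-l_k},\quad l_k\le l\le l_{k+1},
\]
where $D_k\to0$ both $\mu$-almost everywhere and in $L^2(\mu)$.
\end{prop}

\begin{proof}
Write $c_n=c_n(f)$ and $s_\Lambda=\sum_{n\in\Lambda}c_ne_n$. Given $\tau>0$, take any $N$ so large that $\sum_{n\ge N}|c_n|^2\le\tau^2$ and $\norm{s_{[0,L)}-f}_\mu\le\tau$ for all $L\ge N$. Take $0<t\le\frac12$ with $t\sum_{n<N}|c_n|\le\tau$. If $\norm a_\infty\le t$, choose $L>N$ with $\sum_{n\ge L}|a_nc_n|\le\tau$. Form a random set $\Lambda$ by adjoining to $[0,N)$ each $n\in[N,L)$ independently with probability $\frac12+a_n$. Then
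\[
\E s_\Lambda=\tfrac12\big(s_{[0,N)}+s_{[0,L)}\big)+\sum_{N\le n<L}a_nc_ne_n,\qquad \E\norm{s_\Lambda-\E s_\Lambda}_\mu^2\le\tau^2 .
\]
Hence some finite $\Lambda\supseteq[0,N)$ has $\norm{s_\Lambda-f-M_af}_\mu\le4\tau$.

We can therefore find $u_k\in\cV_k$ and finite sets $\Lambda_1\subsetneq\Lambda_2\subsetneq\cdots$, exhausting the indices, with $\norm{s_{\Lambda_k}-u_k}_\mu\le2^{-k}$. Put $l_k=|\Lambda_k|$. Apply Garsia's inequality to the numbers $c_ne_n(x)$, $n\in\Lambda_{k+1}\setminus\Lambda_k$, with their mean subtracted, and integrate in $x$. We obtain an ordering of this block for which $D_k'=\max_l|\Sigma_l-(1-\theta)s_{\Lambda_k}-\theta s_{\Lambda_{k+1}}|$ satisfies
\[
\norm{D'_k}_\mu^2\le C\sum_{n\in\Lambda_{k+1}\setminus\Lambda_k}|c_n|^2 .
\]
The functions $D_k=D_k'+|s_{\Lambda_k}-u_k|+|s_{\Lambda_{k+1}}-u_{k+1}|$ then have $\sum\norm{D_k}_\mu^2<\infty$.
\end{proof}

\section{Random Multipliers}

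\subsection{The transform of an oscillating function}

It follows from \eqref{defb} that $V1=1$ and
\begin{equation}\label{shift}
V(e_1f)=zVf+(1-b)\int e_1f\,d\mu .
\end{equation}
By induction in both directions, $Vq$ is bounded for every polynomial $q$. The same identity shows that when $v$ oscillates rapidly, the boundary values of $|Vv|^2$ imitate the singular measure $|v|^2d\mu$.

\begin{lem}\label{weak}
If $v_j\to0$ weakly in $L^2(\mu)$ and $|v_j|^2d\mu\to\nu$ weak-$*$, then $|Vv_j|^2dx\to\nu$ weak-$*$.
\end{lem}

\begin{proof}
Fix $k\ge0$. By \eqref{shift},
\[
V(e_kv_j)-z^kVv_j=(1-b)\sum_{i=1}^kz^{k-i}\int e_iv_j\,d\mu\longrightarrow0\quad\text{in }H^2 .
\]
Since $V$ is an isometry, $\int e_k|Vv_j|^2dx=\ip{z^kVv_j,Vv_j}=\int e_k|v_j|^2d\mu+o(1)$. Conjugation gives the same for $k<0$, and the total masses are bounded.
\end{proof}

\subsection{A variance identity}

\begin{defn}
Let $\varphi(t)=\max(1-2|t|,0)$. For an integer $N\ge1$, define a kernel on $\T$ by $\kappa_N(x)=N\varphi(Nx)^2$, $|x|\le\frac12$. Given independent random signs $\eps_j$, define the \textbf{random multiplier} $\alpha=\alpha^{N,J}$ by
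\[
\alpha_n=\sum_{|j|\le J}\eps_j\,\hat\varphi(n/N-j),\qquad \hat\varphi(s)=\frac12\Big(\frac{\sin(\pi s/2)}{\pi s/2}\Big)^2 .
\]
\end{defn}

Poisson summation gives $\sum_j\hat\varphi(s-j)=1$, so $\norm\alpha_\infty\le1$. We have $\kappa_N\le N$ and $\int\kappa_N\le1$. Moreover, $\kappa_N(x)=0$ for $|x|\ge\frac1{2N}$, and $\kappa_N(x)\ge\frac N4$ for $|x|\le\frac1{4N}$. For fixed $N$, convolution with $\kappa_N$ turns weak-$*$ convergent sequences of measures into uniformly convergent ones, and $f\mapsto|Vf|^2*\kappa_N$ is continuous from $L^2(\mu)$ to $C(\T)$.

\begin{lem}\label{variance}
Let $f\in L^2(\mu)$ and $\xi=M_\alpha f$. At every point, $\E\xi=0$ and $\E|\xi|^4\le3(\E|\xi|^2)^2$. As $J\to\infty$, the function $\E|\xi|^2$ increases uniformly to $|Vf|^2*\kappa_N$.
\end{lem}

\begin{proof}
Let $F$ be the boundary function of $Vf$. Then $\xi=\sum_{|j|\le J}\eps_jF_j$, where
\[
F_j(x)=\sum_n\hat\varphi(n/N-j)c_n(f)e_n(x)=\int_{-1/2}^{1/2}F(x-t/N)\varphi(t)e^{2\pi ijt}\,dt .
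\]
The first two assertions hold for every Rademacher sum. By Parseval's identity in $t$,
\[
\sum_{j\in\mathbb Z}|F_j(x)|^2=\int_{-1/2}^{1/2}|F(x-t/N)|^2\varphi(t)^2\,dt=(|F|^2*\kappa_N)(x).
\]
The convergence is uniform by Dini's theorem.
\end{proof}

\begin{lem}[The Fluctuation Lemma]\label{noise}
Let $E$ be a compact set of Lebesgue measure zero that contains no atom of $\mu$ and has $\mu(E)>0$. For every $\eta>0$ there are an analytic polynomial $p$ with $\norm p_\infty\le\eta$ and a random multiplier $\alpha$ such that $\sigma^2=\E|M_\alpha p|^2$ satisfies
\[
\sigma^2\le2,\qquad\int_E\sigma^2\,d\mu\ge\frac{\mu(E)}{40},\qquad\int_{\T\setminus E}\sigma^2\,d\mu\le\eta .
\]
\end{lem}

\begin{proof}
Divide $\T$ into $4N$ equal intervals, and call an interval $I$ heavy if $\mu(E\cap I)\ge\eta^{-2}|I|$. Let $E_N$ be the $\frac1N$-neighborhood of $E$. The part of $E$ outside the heavy intervals has $\mu$-measure at most $\eta^{-2}|E_N|$, which tends to $0$. Fix $N$ so large that this is at most $\mu(E)/2$ and that $\mu(E_N\setminus E)<\eta/2$. Put
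\[
\phi=\sum_{I\text{ heavy}}\Big(\frac{|I|}{\mu(E\cap I)}\Big)^{1/2}\chi_{E\cap I},\qquad d\nu=\phi^2\,d\mu .
\]
Then $\phi\le\eta$, and $\nu(I)$ equals $\frac1{4N}$ if $I$ is heavy and $0$ otherwise. Hence $\nu*\kappa_N$ is at most $\frac54$ everywhere, is at least $\frac1{16}$ on the heavy intervals, and vanishes off $E_N$. It therefore satisfies the three required inequalities strictly, and it suffices to make $\sigma^2$ uniformly close to $\nu*\kappa_N$.

Since $E$ contains no atom, repeated bisection into sets of equal measure gives an orthogonal sequence $r_j\in L^2(\mu)$ with $|r_j|=\chi_E$. By Lemma \ref{weak}, $|V(\phi r_j)|^2*\kappa_N\to\nu*\kappa_N$ uniformly. Take $j$ large, approximate $\phi r_j$ by a polynomial $p$ from Lemma \ref{RC}, and then take $J$ large in Lemma \ref{variance}.
\end{proof}

\section{Rearrangements of the Kaczmarz Series}

In this section $\mu$ has infinite support, and $X$ is one of the spaces $A$, $C(\T)$, $L^2(\mu)$. We fix a nonempty open set $\mathcal O\subseteq X$ and put
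\[
\cR=\{M_af:\ f\in\mathcal O\text{ is a polynomial},\ \norm a_\infty<1\}.
\]
We will show that $\cR$ is dense in $L^0(\mu)$, the space of measurable functions with the topology of convergence in measure. We treat the atoms first.

\subsection{Finitely Many Points}

\begin{lem}\label{free}
Let $\nu$ be a finite measure on $\T$, and let $Y$ be the closure of $\cR$ in $L^2(\nu)$. Then $Z=\{w:Y+\C w\subseteq Y\}$ is a closed subspace contained in $Y$. Suppose that multipliers $a^m$ and functions $f_m\in X$ satisfy $\norm{a^m}_\infty\to0$, $\norm{f_m}_X\to0$, and $M_{a^m}q\to0$ in $L^2(\nu)$ for every polynomial $q$. If $\dist(M_{a^m}f_m-w,Z)\to0$, then $w\in Z$.
\end{lem}

\begin{proof}
The first assertion holds because $Y$ is closed and contains $0$. Let $M_af\in\cR$ and $t\in\C$. For large $m$ we have $f+tf_m\in\mathcal O$ and $\norm{a+a^m}_\infty<1$. By \eqref{CS} and the density of the polynomials in $X$, the set $Y$ then contains
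\[
M_{a+a^m}(f+tf_m)=M_af+tM_{a^m}f_m+o(1).
\]
Subtracting suitable elements of $Z$ and letting $m\to\infty$, we get $M_af+tw\in Y$. Thus $Y+\C w\subseteq Y$.
\end{proof}

\begin{prop}\label{points}
For every finite set $S=\{x_1,\dots,x_d\}\subseteq\T$, the restrictions to $S$ of the elements of $\cR$ are dense in $\C^S$.
\end{prop}

\begin{proof}
Let $\nu$ be counting measure on $S$, let $Z$ be as in Lemma \ref{free}, and suppose that $Z\ne\C^S$. Let $\mathcal A_m$ be the space of finitely supported multipliers $a$ such that $M_ae_k=0$ on $S$ for all $|k|\le m$. We claim that for some $m$ and $C$,
\begin{equation}\label{bounded}
\dist(M_ap,Z)\le C\norm a_\infty\norm p_\infty
\end{equation}
for all $a\in\mathcal A_m$ and all analytic polynomials $p$. Otherwise, after rescaling, there are $a^m\in\mathcal A_m$ and $p_m$ with $\norm{a^m}_\infty,\norm{p_m}_\infty\le1/m$ and $\dist(M_{a^m}p_m,Z)=1$. Along a subsequence, the projections of $M_{a^m}p_m$ onto $Z^\perp$ converge to a unit vector. Lemma \ref{free} places this vector in $Z$, which is absurd.

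Choose a nonzero functional $w\mapsto\sum\lambda_iw(x_i)$ that vanishes on $Z$, and put $\lambda(n)=\sum_i\lambda_ie_n(x_i)$. By \eqref{bounded} and Lemma \ref{RC},
\[
\Big|\sum_na_nc_n(f)\lambda(n)\Big|\le C\norm a_\infty\norm f_{L^\infty(\mu)}\qquad(a\in\mathcal A_m,\ f\in L^\infty(\mu)).
\]
Among finitely supported sequences, $\mathcal A_m$ is the annihilator of finitely many real sequences. Let $W$ be their complex span. The Hahn--Banach theorem in $c_0$, applied to real and imaginary parts, shows that $\{c_n(f)\lambda(n)\}\in\ell^1+W$. Hence
\[
X_0=\big\{f\in L^\infty(\mu):\{c_n(f)\lambda(n)\}\in\ell^1\big\}
\]
has finite codimension in $L^\infty(\mu)$. So does
\[
X_1=\Big\{f:\ e_kf\in X_0\text{ and }\int e_kf\,d\mu=0\text{ for }1\le k\le d\Big\}.
\]

Let $f\in X_1$. For $1\le k\le d$, equation \eqref{shift} gives $V(e_kf)=z^kVf$, and so $\sum_n|c_n(f)\lambda(n+k)|<\infty$. The Vandermonde matrix $(e_k(x_i))_{k,i=1}^d$ is invertible, so $\sum_{k=1}^d|\lambda(n+k)|$ is bounded below by a positive constant independent of $n$. Therefore $\sum|c_n(f)|<\infty$, and $f$ agrees $\mu$-almost everywhere with a continuous function. It follows that $X_1$, and hence $L^\infty(\mu)$, is separable. This is impossible when $\mu$ has infinite support.
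\end{proof}

\subsection{The Continuous Part}

Lemma \ref{noise} lets us move the values of an element of $\cR$ by small isotropic random steps on a set of our choice. Such a walk in the plane is recurrent, so it should eventually come close to any target. The next proof makes this precise with a function that tends to infinity and is superharmonic outside a small disc.

\begin{prop}\label{dense}
The set $\cR$ is dense in $L^0(\mu)$.
\end{prop}

\begin{proof}
Fix a bounded Borel function $\psi$ and $\eps>0$. Choose a finite set $S$ of atoms such that the remaining atoms have total mass less than $\eps$. By Proposition \ref{points}, the set $\cR'=\{u\in\cR:|u-\psi|<\eps\text{ on }S\}$ is nonempty. It suffices to find $u\in\cR'$ with $\mu_c\{|u-\psi|\ge\eps\}\le2\eps$. Suppose there is none.

Let $\Phi\ge0$ be a smooth function on $\C$ with $\Phi(w)=\log\log(3|w|/\eps)$ for $|w|\ge\eps$. Its derivatives of orders one, two, and three are bounded, and
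\[
\Delta\Phi(w)=-\frac1{|w|^2\log^2(3|w|/\eps)}\qquad(|w|\ge\eps).
\]
Put $\mathcal E(u)=\int\Phi(u-\psi)\,d\mu$ and $\gamma=\inf_{\cR'}\mathcal E$. Choose $T>\eps$ with $\Phi(w)\ge(\gamma+1)/\eps$ for $|w|>T$, and choose $\beta>0$ with $\Delta\Phi(w)\le-\beta$ for $\eps\le|w|\le T$.

Take any $u=M_af\in\cR'$ with $\mathcal E(u)<\gamma+1$. Then $\mu\{|u-\psi|>T\}\le\eps$, so $\mu_c\{\eps\le|u-\psi|\le T\}>\eps$. By singularity and inner regularity, the latter set contains a compact set $E$ as in Lemma \ref{noise} with $\mu(E)\ge\eps$. Apply that lemma with $\eta^2$ in place of $\eta$, and put $\xi=M_\alpha p$. Let $\theta$ be uniform on $\{1,i\}$ and independent of $\alpha$. For fixed $0<\delta<1$, consider
\begin{gather*}
u'=M_{a+\eta\alpha}(f+\delta\theta\eta^{-1}p)=u+\delta\theta\xi+\rho,\\
\rho=\eta M_\alpha f+\delta\theta\eta^{-1}M_ap .
\end{gather*}
When $\eta$ is small, every realization of $u'$ lies in $\cR$. Lemma \ref{variance} gives $\E|M_\alpha f|^2\le\norm{Vf}_\infty^2<\infty$, and \eqref{CS} gives $|M_ap|\le\eta^2\norm a_{\ell^2}$. Thus $\E|\rho|^2=O(\eta^2)$ uniformly on $\T$. Each $x\in S$ lies outside $E$, so $\E|\xi(x)|^2\le\eta^2/\mu(\{x\})$. Hence $u'\in\cR'$ with probability tending to $1$. As $\mathcal E\ge0$, we obtain
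\begin{equation}\label{lower}
\liminf_{\eta\to0}\E\,\mathcal E(u')\ge\gamma .
\end{equation}

On the other hand, $\E\xi=0$ and $\E|\xi|^4\le12$. The Hessian form $Q$ of $\Phi$ at $w$ satisfies $Q(\xi)+Q(i\xi)=\Delta\Phi(w)|\xi|^2$. By Taylor's formula,
\[
\E\,\Phi(w+\delta\theta\xi(x))\le\Phi(w)+\frac{\delta^2}4\Delta\Phi(w)\sigma^2(x)+C_\Phi\delta^3 ,
\]
where $C_\Phi$ depends only on $\Phi$. Put $w=u(x)-\psi(x)$ and integrate over $E$ and over its complement. Since $\Phi$ is Lipschitz, $\rho$ contributes $O(\eta)$, and so
\[
\limsup_{\eta\to0}\E\,\mathcal E(u')\le\mathcal E(u)-\frac{\beta\eps}{160}\delta^2+C_\Phi\delta^3 .
\]
The constants here do not depend on $u$. Fix $\delta$ so that the last two terms have negative sum, and then choose $u$ with $\mathcal E(u)$ close enough to $\gamma$. This contradicts \eqref{lower}.
\end{proof}

\subsection{Main Result}

\begin{thm}[Main Theorem]\label{main}
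Let $\mu$ be a singular probability measure on $\T$ that is not a finite sum of point masses, and let $X$ be $A$, $C(\T)$, or $L^2(\mu)$. A generic $f\in X$ has the following property. For every measurable $\psi:\T\to\C\cup\{\infty\}$ there is a permutation $\pi$ of $\{0,1,2,\dots\}$ such that
\[
\sum_{n=0}^\infty\ip{f,g_{\pi(n)}}\,e_{\pi(n)}(x)=\psi(x)\qquad\text{for $\mu$-almost every }x .
\]
\end{thm}

\begin{proof}
Let $\mathcal W$ run through a countable base of nonempty open subsets of $L^0(\mu)$. The set of $f\in X$ such that $M_af\in\mathcal W$ for some $a$ with $\norm a_\infty<1$ is open by \eqref{CS}. It is dense by Proposition \ref{dense}, since $\mathcal O$ was arbitrary. By Baire's theorem, $\{M_af:\norm a_\infty\le1\}$ is dense in $L^0(\mu)$ for generic $f$. By scaling, so is $\{M_af:\norm a_\infty\le t\}$ for every $t>0$.

Let $\psi_k$ equal $\psi$ where $\psi$ is finite and $k$ elsewhere. Apply Proposition \ref{rearr} with
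\[
\cV_k=\big\{u:\mu\{|u-\psi_k|>2^{-k}\}<2^{-k}\big\}.
\]
By the Borel--Cantelli lemma, $u_k-\psi_k\to0$ almost everywhere. Hence $\Sigma_l\to\psi$ almost everywhere.
\end{proof}

\begin{rem}
The hypothesis is necessary, because for finitely supported $\mu$ every Kaczmarz series converges absolutely \cite[Theorem 4.1]{BHJ}. Any choice $\psi\ne f$ recovers the other direction of the main theorem of \cite{BHJ}.
\end{rem}

\section{Norm Convergence and the Adjoint Fourier Frame Property}

In the terminology of \cite{BHJ}, $\mu$ has the \textbf{adjoint Fourier frame property} if
\begin{equation}\label{adjoint}
h=\sum_{n=0}^\infty\ip{h,e_n}g_n
\end{equation}
in norm for all $h\in L^2(\mu)$. Let $H_0$ be the subspace of those $h$ that satisfy \eqref{adjoint} and vanish at every atom. If $P_n$ is the orthogonal projection onto $\C e_n$, then the error after $N$ steps of the Kaczmarz algorithm is
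\[
R_Nf:=\sum_{n\ge N}c_n(f)e_n=(I-P_{N-1})\cdots(I-P_0)f .
\]
Thus $\norm{R_N}\le1$ and $R_N\to0$ strongly, while \eqref{adjoint} says that $R_N^*h\to0$.

\begin{thm}\label{normthm}
Let $\mu$ be singular with infinite support. For generic $f\in L^2(\mu)$, every element of $f+H_0^\perp$ is the sum, both in $L^2(\mu)$ and almost everywhere, of a rearrangement of the Kaczmarz series of $f$.
\end{thm}

\begin{proof}
Take $X=L^2(\mu)$ and $\nu=\mu$ in Lemma \ref{free}. We show in two steps that $Z^\perp\subseteq H_0$.

First let $x_0$ be an atom. As in \cite{BHJ}, we use reproducing kernels at the points \eqref{small}. Write $w_m=r_me_1(t_m)$, and assume that $t_m$ converges. For $\theta\in\mathbb R$, put
\[
f_m=(1-r_m)V^{-1}k^b_{w_m},\qquad a^m_n=2r_m^n\cos\big(2\pi n(t_m-x_0)+\theta\big).
\]
Then $\norm{f_m}_\mu\le(1-r_m)^{1/2}$, and $|M_{a^m}q|\le2\norm{Vq}_\infty$ for every polynomial $q$. By the Cauchy--Schwarz inequality, the term of $k^b_{w_m}$ that involves $b$ contributes at most $2|b(w_m)|$ to $M_{a^m}f_m$. Therefore, uniformly in $x$,
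\[
M_{a^m}f_m(x)=\frac{(1-r_m)e^{i\theta}}{1-r_m^2e_1(x-x_0)}+\frac{(1-r_m)e^{-i\theta}}{1-r_m^2e_1(x+x_0-2t_m)}+o(1).
\]
Each fraction is bounded by $1$ and tends to $0$ off a single point. Along a subsequence, the limit in $L^2(\mu)$ is $\frac12e^{i\theta}\chi_{\{x_0\}}+e^{-i\theta}w'$, where $w'$ does not depend on $\theta$. After we multiply $a^m$ and divide $f_m$ by $(1-r_m)^{1/4}$, Lemma \ref{free} shows that this limit lies in $Z$. Taking $\theta=0$ and $\theta=\pi/2$, we get $\chi_{\{x_0\}}\in Z$.

Next suppose that $R_N^*h\not\to0$. The vectors $R_N^*h$ tend to $0$ weakly. Along a subsequence, $\norm{R_N^*h}_\mu\to c>0$ and $R_NR_N^*h$ has a weak limit $w$, so that $\ip{w,h}=c^2$. We claim that $w\in Z$. Fix $K$. We choose $N_1<N_1'<\dots<N_K<N_K'$ in this order, with each $N_i$ in the subsequence, and write $v_i=R_{N_i}^*h$ and $B_i=R_{N_i}-R_{N_i'}$. Each $B_i$ has finite rank. So if each integer is large enough in terms of the earlier ones, then the quantities
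\begin{gather*}
\norm{B_iv_l}_\mu,\quad|\ip{v_i,v_l}|,\quad|\ip{R_{N_i}v_i-w,R_{N_l}v_l-w}|\qquad(i\ne l),\\
\norm{R_{N_i'}v_i}_\mu,\quad\norm{B_ie_k}_\mu\qquad(|k|\le K)
\end{gather*}
are all at most $K^{-2}$. Put $a^K=K^{-1/4}\sum_i\chi_{[N_i,N_i')}$ and $f_K=K^{-3/4}\sum_iv_i$. Then $\norm{f_K}_\mu=O(K^{-1/4})$, $M_{a^K}e_k\to0$ for each $k$, and
\[
M_{a^K}f_K=\frac1K\sum_{i,l}B_iv_l=w+O(K^{-1/2})\quad\text{in }L^2(\mu).
\]
Lemma \ref{free} gives $w\in Z$, so $h\notin Z^\perp$.

We conclude that $H_0^\perp\subseteq Z\subseteq Y$ for every $\mathcal O$. The category argument of Theorem \ref{main} now shows that for generic $f$, the closure of $\{M_af:\norm a_\infty\le t\}$ in $L^2(\mu)$ contains $H_0^\perp$ for all $t>0$. For $\psi\in f+H_0^\perp$, apply Proposition \ref{rearr} with $\cV_k=\{u:\norm{u-\psi}_\mu<2^{-k}\}$.
\end{proof}

\begin{cor}
Let $\mu$ be singular with infinite support. If $\mu$ is discrete, or if $\limsup\norm{R_N^*1}_\mu=1$, then the Kaczmarz series of a generic $f\in L^2(\mu)$ can be rearranged to converge in norm to any element of $L^2(\mu)$.
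\end{cor}

\begin{proof}
We show that $H_0=\{0\}$, which is clear for discrete $\mu$. In the second case $R_NR_N^*1\to1$ along a subsequence, so every $h\in H_0$ has $\ip{h,1}=\lim\ip{R_N^*h,R_N^*1}=0$. The identity $R^*_{N+1}(e_1h)=(I-P_0)(e_1R_N^*h)$ shows that $e_1H_0\subseteq H_0$. Hence $\int e_nh\,d\mu=0$ for all $n\ge0$, and $h=0$.
\end{proof}

\begin{rem}
The second condition holds for the singular continuous measure of \cite[Section 5.2]{BHJ}. We do not know whether $H_0^\perp$ can always be replaced by $L^2(\mu)$ in Theorem \ref{normthm}. In particular, that theorem says nothing about continuous measures with the adjoint Fourier frame property, although Theorem \ref{main} applies to them.
\end{rem}

\section{Regularity of the Expanded Function}

\subsection{Absolutely Convergent Taylor Series}

Let $A^+$ be the space of functions $\sum_{n\ge0}\gamma_ne_n$ with norm $\sum|\gamma_n|<\infty$. Such a function already has an absolutely convergent expansion in $\{e_n\}_{n\ge0}$, but the Kaczmarz algorithm typically selects a much worse one.

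\begin{thm}\label{wiener}
Let $\mu$ be singular with infinite support. For generic $f\in A^+$, some rearrangement of the Kaczmarz series of $f$ has a subsequence of partial sums tending to $\infty$ at $\mu$-almost every point. In particular, this rearrangement converges in measure on no set of positive measure.
\end{thm}

\begin{proof}
We first show that two properties are generic:
\begin{enumerate}[label=(\roman*)]
\item $\sum|c_n(f)|=\infty$;
\item for every $k$ there is an $N$ with $\mu_c\{|Vf|^2*\kappa_N\le k\}<1/k$.
\end{enumerate}
For (i), one example suffices, by the uniform boundedness principle. Let $m\ge1$ be least with $\int e_m\,d\mu\ne0$. Then $Ve_m=z^m+(1-b)\int e_m\,d\mu$ by \eqref{shift}. This function does not have summable coefficients, since by \eqref{small} the inner function $b$ is not continuous on the closed disc.

For fixed $k$, condition (ii) defines an open set. To see that it is dense, fix $f\in A^+$ and $\delta>0$. By Wiener's lemma there are $n_j\to\infty$ with $e_{n_j}\to0$ weakly in $L^2(\mu_c)$. We may assume that $e_{n_j}$ converges at each atom. Let $v$ be the limit on the atoms and $0$ elsewhere. Then $v_j=e_{n_j}-v$ tends to $0$ weakly in $L^2(\mu)$, and $|v_j|^2d\mu\to\mu_c$. Since $Vv_j\to0$ weakly, Lemma \ref{weak} gives
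\[
|V(f+\delta e_{n_j})|^2dx\longrightarrow|V(f+\delta v)|^2dx+\delta^2\mu_c\quad\text{weak-}*.
\]
The symmetric derivative of a singular measure is infinite almost everywhere with respect to that measure, so $\mu_c*\kappa_N\to\infty$ at $\mu_c$-almost every point. Taking $N$ and then $j$ large, we see that $f+\delta e_{n_j}$ satisfies (ii) for this $k$.

Now let $f$ satisfy (i) and (ii), and fix $L,\eps>0$. Choose a finite set $S$ of atoms such that the other atoms have mass less than $\eps$. Choose $m$ with $(11/12)^m<\eps$, put $r=m+|S|$, and let $k$ be large. By (ii), Lemma \ref{variance}, and the Paley--Zygmund inequality, there is a random multiplier with $\mathbb P(|M_\alpha f(x)|>\sqrt k/2)\ge1/12$ for all $x$ outside a set of $\mu_c$-measure less than $1/k$. Take a suitable realization of $m$ independent copies, and use (i) to choose one more multiplier for each point of $S$. This gives $a^1,\dots,a^r$, bounded by $1$, such that
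\[
\mu\Big\{\max_i|M_{a^i}f|\le\sqrt k/2\Big\}<2\eps+1/k .
\]
Let $a=\frac1r\sum t_ia^i$, with the $t_i$ independent and uniform on $[0,1]$. At a point where some $|M_{a^i}f|$ exceeds $\sqrt k/2$, conditioning on the other variables gives $\mathbb P(|M_af|\le L)\le4Lr/\sqrt k$. For large $k$, some realization therefore has $\norm a_\infty\le1$ and $\mu\{|M_af|\le L\}<3\eps$.

Since $L$ and $\eps$ were arbitrary, Proposition \ref{rearr} applies with $\cV_k=\{u:\mu\{|u|\le k\}<2^{-k}\}$. It gives $|\Sigma_{l_k}|\to\infty$ almost everywhere.
\end{proof}

\subsection{A Singular Continuous Measure With Unconditional Expansions of Regular Functions}

\begin{thm}\label{sharp}
For every compact set $\mathcal K\subseteq C(\T)$ there is a singular continuous probability measure $\mu$ such that the Kaczmarz series of every $f\in\mathcal K$ converges unconditionally in $L^2(\mu)$.
\end{thm}

\begin{proof}
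Choose $d_1<d_2<\cdots$ such that each $f\in\mathcal K$ is within $4^{-j}$ of a polynomial of degree at most $d_j$. Then
\begin{equation}\label{decomp}
f=\sum_{j\ge1}p_j,\qquad\deg p_j\le d_j,\qquad\norm{p_j}_\infty=O(4^{-j}).
\end{equation}

Given positive integers with $m_{k+1}\ge m_k+2$, let $\mu$ be the distribution of a number whose binary digits in the places $m_1,m_2,\dots$ are $0$ and whose other digits are independent and fair. This measure is singular and continuous. Let $E_k$ be the set on which the digits in the places $m_1,\dots,m_k$ vanish, and put $\rho_k=2^k\chi_{E_k}$. Coupling the digits gives
\begin{equation}\label{close}
|\hat\mu(n)-\hat\rho_k(n)|\le4\pi|n|\,2^{-m_{k+1}}.
\end{equation}
Define $b_k$ by \eqref{defb} with $\rho_k\,dx$ in place of $d\mu$. On the circle, $\operatorname{Re}\frac1{1-b_k}=\frac{1+\rho_k}2$, and so
\begin{equation}\label{defect}
1-|b_k|^2=\rho_k|1-b_k|^2\le\frac{4\rho_k}{(1+\rho_k)^2}\le4\cdot2^{-k}\chi_{E_k}.
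\end{equation}

Set $m_1=1$ and $N_0=0$. Given $m_1,\dots,m_k$, we choose $N_k>\max(d_k,N_{k-1})$ and then $m_{k+1}$ so that the following hold regardless of later choices. Here $\Pi_k$ is the Fourier projection onto the frequencies $n\le N_k$.
\begin{enumerate}[label=(\alph*)]
\item $\norm{\Pi_k(bq)}_2^2\ge\norm{b_kq}_2^2-4^{-k}\norm q_2^2$ for all polynomials $q$ of degree at most $d_k$.
\item The function $\omega_k=\rho_k+\sum_{|n|\le N_k}(\hat\mu(n)-\hat\rho_k(n))e_n$ satisfies $|\omega_k|\le2^{k+1}$.
\end{enumerate}
Indeed, the polynomials $q$ form a finite-dimensional space, so for large $N_k$ condition (a) holds with $b_k$ in place of $b$ and with half the error. By \eqref{defb}, $\Pi_k(bq)$ depends continuously on finitely many $\hat\mu(n)$. Thus \eqref{close} gives (a) and (b) once $m_{k+1}$ is large.

Since $|b|=1$ almost everywhere, (a), \eqref{defect}, and the Cauchy--Schwarz inequality give
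\begin{equation}\label{tail}
\norm{(I-\Pi_k)(bq)}_2^2\le\int(1-|b_k|^2)|q|^2dx+4^{-k}\norm q_2^2\le5\cdot2^{-3k/2}\norm q_4^2
\end{equation}
when $\deg q\le d_k$. The Fourier coefficients of $\omega_k$ and $\mu$ agree for $|n|\le N_k$. So by (b), every analytic polynomial $Q$ of degree at most $N_k$ satisfies
\begin{equation}\label{embed}
\norm Q_\mu^2=\int|Q|^2\omega_k\,dx\le2^{k+1}\norm Q_2^2 .
\end{equation}

Let $\deg p\le d_j$, and regard $p$ as a Laurent polynomial and $\mu$ as a measure on the unit circle. Then
\[
Vp=p+(1-b)q,\qquad q(z)=\int\frac{p(\zeta)-p(z)}{1-z\bar\zeta}\,d\mu(\zeta).
\]
The integrand is a Laurent polynomial of degree at most $d_j$ in each variable. Hence $\deg q\le d_j$, and $d\mu$ may be replaced by $\omega_j\,dx$. This gives $q=P_+(p\omega_j)-pP_+\omega_j$, where $P_+$ is the Riesz projection. By the theorem of M.~Riesz, $\norm q_4\le C2^j\norm p_\infty$. It follows from \eqref{tail} that
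\[
\Big(\sum_{n>N_k}|c_n(p)|^2\Big)^{1/2}\le C2^{-3k/4}2^j\norm p_\infty\qquad(k\ge j).
\]
Let $\norm a_\infty\le1$. Split $M_ap$ into the frequency ranges $[0,N_j]$ and $(N_k,N_{k+1}]$ for $k\ge j$, and apply \eqref{embed} to each piece:
\[
\norm{M_ap}_\mu\le C\Big(2^{j/2}+\sum_{k\ge j}2^{k/2}2^{-3k/4}2^j\Big)\norm p_\infty\le C2^j\norm p_\infty .
\]
By \eqref{decomp}, $\sup\{\norm{M_af}_\mu:\norm a_\infty\le1\}<\infty$ for every $f\in\mathcal K$. Thus $\sum|c_n(f)\ip{e_n,h}|<\infty$ for all $h\in L^2(\mu)$. In a Hilbert space this implies unconditional convergence \cite{BP}.
\end{proof}

\begin{rem}
One may take for $\mathcal K$ the functions bounded by $1$ with a given modulus of continuity, or those with $\sum w_n|\hat f(n)|\le1$ for given positive weights $w_n\to\infty$ as $|n|\to\infty$. So no such class can replace $A$ in Theorem \ref{main} or $A^+$ in Theorem \ref{wiener}. We do not know whether Theorem \ref{main} itself holds with $X=A^+$.
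\end{rem}

\end{document}
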